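\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FO}{\textup{\textsf{FO}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\deff}{\coloneqq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\setc}[2]{\{#1 : #2\}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
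\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\NOM}{Ne\v{s}et\v{r}il and Ossona de Mendez}

\title{Strong Modeling Limits Exist for Bounded Expansion,\\ but Not for All Nowhere Dense Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the theory of structural limits due to \NOM, a sequence of graphs converges if the normalised
number of solutions of every first-order formula converges. Limits are represented by
\emph{modelings}, which are graphs on a probability space whose definable sets are Borel.
\NOM\ (JSL~2019) proved that every convergent sequence from a nowhere dense class has a modeling
limit, and they conjectured that the limit can be chosen to satisfy the strong finitary mass
transport principle. This was known for bounded degree and for bounded tree-width.

We refute the conjecture with a sequence of graphs of locally bounded tree-width.
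We also prove that its conclusion holds for every class of bounded expansion, such as the planar
graphs, and for every first-order transduction of such a class.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study limit objects for sequences of sparse graphs, in the framework of
\NOM~\cite{NOM-Unified}.
For a first-order formula $\phi(x_1,\dots,x_k)$ and a finite graph $G$, the \emph{Stone pairing}
$\langle\phi,G\rangle$ is the value of the counting term $\#(x_1,\dots,x_k).\phi$ in $G$, divided by
$\abs{V(G)}^k$. In other words, it is the probability that $k$ random vertices satisfy $\phi$.
A sequence of graphs is \emph{$\FO$-convergent} if all its Stone pairings converge.
A \emph{modeling} is a graph on a standard Borel space with a probability measure $\mu$
in which all definable sets are Borel. Stone pairings make sense in a modeling, so a modeling can
serve as the limit of a sequence.

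In a finite graph, the edges between two sets can be counted from either side. A modeling is called
\emph{strong} if this kind of double counting remains valid: whenever $A$ and $B$ are Borel sets
such that each vertex of $A$ has at least $a$ neighbours in $B$ and each vertex of $B$ has at most $b$
neighbours in $A$, we have $a\cdot\mu(A)\leq b\cdot\mu(B)$.
This condition is known as the \emph{strong finitary mass transport principle}.
In a limit of finite graphs, it holds automatically for sets that are definable without parameters.
For arbitrary Borel sets, it depends on the choice of the limit.

\begin{example}
The sequence of cycles is $\FO$-convergent. A modeling limit is the circle with Lebesgue measure,
where two points are adjacent if they differ by a fixed irrational rotation.
It is strong because rotations preserve the measure.
\end{example}

\begin{example}
\label{ex:stars}
Let $G_n$ consist of $n$ disjoint stars with $n$ leaves each.
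One modeling limit has a centre $c$ for every $c\in[0,1]$, with leaves $(c,1),(c,2),\dots$,
and chooses a random vertex $(c,i)$ by taking $c$ uniformly and $i$ with probability $2^{-i}$.
This limit is not strong, since the leaves $(c,1)$ have measure $1/2$ and are matched to the null set
of centres. We get a strong limit by using leaves $(c,t)\in[0,1]^2$ with Lebesgue measure instead.
The difference is that now the distribution of a leaf, given its centre, has no atoms.
\end{example}

\NOM~\cite{NOM-Existence} showed that every $\FO$-convergent sequence from a nowhere dense class has
a modeling limit. Among the classes closed under subgraphs, this characterises the nowhere dense ones.
They conjectured that every such sequence even has a \emph{strong} modeling limit
(see also \cite{GKM}).

\paragraph*{Our contribution}
We show that this conjecture is false. Our counterexample has locally bounded tree-width, and its
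degree can be made to grow arbitrarily slowly.
On the positive side, we show that strong modeling limits exist for all classes of bounded
expansion and for their first-order transductions.
This covers planar graphs and all classes that exclude a minor or a topological minor.
To the best of our knowledge, the most general cases settled before were bounded degree
\cite{NOM-Unified} and bounded tree-width \cite{GKM}.

Part of the proof of the positive result resembles an idea that van Bergerem and Schweikardt~\cite{vBS} used for learning
aggregate queries on databases of small degree. After expanding the database, they write a counting
term as a polynomial in connected local counts. A parameter that is far from the elements of interest
then matters only through a few values, and it can be exchanged for another element.
We have two similar steps without a bound on the degree. The role of the ball around an element $p$ is played
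by its \emph{closure} $\cl(p)$ under a countable family of unary functions.
Stone pairings become approximate polynomials in one-variable counts (Lemma~\ref{lem:counting}),
and far elements can be exchanged (Lemma~\ref{lem:exchange}).
The first fact lets us take the space of one-variable types as the limit.
The second implies that a vertex $q$ with one neighbour outside $\cl(q)$ has so many such neighbours
that these edges transport no mass.

The counterexample uses a different argument. Its edges are grouped into nested finite blocks
that are increasingly quasi-random. Mass transport forces the measure to be uniform on each block.
This makes the two ends of a random edge conditionally independent, and independence
creates a $4$-cycle that none of the finite graphs has.

\paragraph*{Organisation}
Section~\ref{sec:prelim} contains the definitions and the known results that we use.
In Section~\ref{sec:limits}, we state Theorems~\ref{thm:negative} and~\ref{thm:positive} and derive
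each of them from one main lemma. These two lemmas are proved in Sections~\ref{sec:proof-blocks}
and~\ref{sec:proof-main}. Section~\ref{sec:conclusion} closes with open questions.

\paragraph*{Related work}
For bounded degree, limits in the sense of Benjamini and Schramm~\cite{BS} are represented by
graphings \cite{AldousLyons,Elek}, for which mass transport is part of the definition.
Graphings also represent $\FO$-limits in this case \cite{NOM-Unified}.
For unbounded degree, modeling limits were constructed for bounded tree-depth \cite{NOM-Unified},
and strong modeling limits for trees \cite{NOM-Trees}, for bounded path-width \cite{PathWidth},
and, by Grzesik, Kr\'al', and Mohr, for bounded tree-width \cite{GKM}.
Without the requirement of being strong, the existence theorem of \cite{NOM-Existence} has been
extended to monadically stable classes \cite{BNO}.

The decomposition of counting terms in \cite{vBS} builds on work by Grohe and Schweikardt~\cite{GS}.
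Related reductions of Stone pairings to formulas with one free variable appear in
\cite{NOM-Trees,NOM-Existence}.
Algorithms for counting terms are known both for classes of bounded expansion \cite{Torunczyk} and for
nowhere dense classes \cite{GS,vBS-Counting}. Our results show that strong limits separate these two
kinds of classes.

We borrow three ideas. Our elimination of quantifiers by unary functions follows
Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT}; we include a proof because we need witnesses to be given
by terms. Turning a space of coloured types into a limit object is familiar from the construction of
graphings \cite{Elek,HLS}. Placing copies of a graph on the hyperedges of a random hypergraph of large
girth is a method of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, based on Erd\H{o}s and Hajnal~\cite{EH}.

\section{Preliminaries}
\label{sec:prelim}

We write $\NN$ for the set of non-negative integers and $[m]$ for $\{1,\dots,m\}$.
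Graphs are simple, undirected, and non-empty, and classes consist of finite graphs.
Parts of a partition may be empty.

\paragraph*{Sparse classes}
A \emph{depth-$r$ minor} of a graph arises from a subgraph by contracting disjoint connected
subgraphs of radius at most $r$.
A class $\CC$ has \emph{bounded expansion} if, for each $r$, the depth-$r$ minors of its graphs have
bounded average degree. It is \emph{nowhere dense} if, for each $r$, they have bounded clique number.
It has \emph{locally bounded tree-width} if, for each $r$, the balls of radius $r$ in its graphs induce
subgraphs of bounded tree-width. Such a class is nowhere dense, because a clique that is a depth-$r$
minor is already a minor of a ball of radius $3r+1$.

The graphs in a class of bounded expansion have orientations of bounded out-degree.
Joining one vertex of each graph to all other vertices preserves bounded expansion.
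We also need the following result on transitive fraternal augmentations.

\begin{theorem}[\cite{NOM-Grad}]
\label{thm:augmentation}
Consider a class of directed graphs of bounded out-degree whose underlying graphs have bounded
expansion. In each underlying graph, join distinct vertices $y,z$ whenever there is a vertex $x$ with
$y\leftarrow x\rightarrow z$ or $y\rightarrow x\rightarrow z$. The resulting class has bounded expansion.
\end{theorem}

A class has \emph{structurally bounded expansion} \cite{SBE} if there are a class $\CC$ of bounded
expansion, a finite set of colours (unary relation symbols) including a colour $D$, and a first-order
formula $\eta(x,y)$ with the following property. For every graph $H$ in the class, there is a coloured
graph $G$ from $\CC$ such that $V(H)$ is the set of vertices of colour $D$, and two such vertices
are adjacent in $H$ if and only if they satisfy $\eta$ in $G$.
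These are the first-order transductions of classes of bounded expansion.
In particular, every class of bounded expansion is of this form.

\paragraph*{Modelings}
For a formula $\phi(x_1,\dots,x_k)$ and a structure $\SA$, let $\phi(\SA)$ be the set of $k$-tuples
that satisfy $\phi$.
A \emph{modeling} is a graph $\MM$ whose vertex set is a standard Borel space with a Borel probability
measure $\mu$, such that $\phi(\MM)$ is Borel for every first-order formula $\phi$.
We put $\langle\phi,\MM\rangle\deff\mu^k(\phi(\MM))$. For a sentence, this is its truth value.
Finite graphs carry the uniform measure.
We call $\MM$ a \emph{modeling limit} of $(G_n)_n$ if $\langle\phi,G_n\rangle\to\langle\phi,\MM\rangle$
for all $\phi$. It is \emph{strong} if the inequality from Section~\ref{sec:intro} holds for all Borel
sets $A,B$ and all $a,b\in\NN$.
As there are only countably many formulas, every sequence of finite graphs has an $\FO$-convergent
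subsequence.

\paragraph*{Measure theory}
We use the following standard facts about standard Borel spaces \cite{Kechris,Kallenberg}.
A function with a Borel graph is Borel. If $\pi$ is a Borel function with finite fibres and $F\geq0$ is
Borel, then so is $z\mapsto\sum_{x\in\pi^{-1}(z)}F(x)$.
A random variable with values in such a space has a regular conditional distribution with respect to
every sub-$\sigma$-algebra.
In particular, a probability measure $\mu$ can be \emph{disintegrated} along a Borel function $f$.
That is, there are probability measures $\mu^f_c$, depending measurably on $c$, such that
$\mu=\int\mu^f_c\,d(f_*\mu)(c)$ and $\mu^f_c(f^{-1}(c))=1$ for $f_*\mu$-almost all $c$.
By the \emph{reverse martingale theorem}, the conditional probabilities of an event with respect to a
decreasing sequence of $\sigma$-algebras converge almost surely to its conditional probability with
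respect to their intersection.

\paragraph*{Ultraproducts}
Let $U$ be the ultraproduct of structures $(\SA_n)_n$ of a countable signature with respect to a
non-principal ultrafilter $\omega$ on $\NN$ (see \cite{CK}).
By \L{}o\'s's theorem, a sentence holds in $U$ if and only if it holds in $\SA_n$ for $\omega$-almost
all $n$. Moreover, $U$ is \emph{saturated} in the following sense: if every finite subset of a countable
set of formulas $\phi(\bar x)$ with parameters from $U$ has a common solution in $U$, then so does the
whole set.

\section{Strong Limits of Sparse Graphs}
\label{sec:limits}

We consider the following statement.

\begin{framed}
\noindent\textbf{Conjecture} (\NOM~\cite{NOM-Existence})\textbf{.}
Every $\FO$-convergent sequence of graphs from a nowhere dense class has a strong modeling limit.
\end{framed}

Our main results are the next two theorems.

\begin{theorem}
\label{thm:negative}
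There is an $\FO$-convergent sequence of graphs from a class of locally bounded tree-width that has no
strong modeling limit. Hence, the conjecture is false.

Moreover, for every non-decreasing unbounded function $d\colon\NN\to\NN$, the sequence can be chosen such
that each of its graphs $G$ has maximum degree at most $d(\abs{V(G)})$.
\end{theorem}

\begin{theorem}
\label{thm:positive}
Every $\FO$-convergent sequence of graphs from a class of structurally bounded expansion has a strong
modeling limit.
\end{theorem}

To see where the two settings differ, think of a vertex $x$ that subdivides an edge with ends
$\lambda(x)$ and $\rho(x)$. Under bounded expansion, the subdivided edges can be oriented with bounded
out-degree. So one of the two ends determines the other up to boundedly many choices.
In a nowhere dense class, the subdivided edges can instead form graphs that are more and more
quasi-random.

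We now make the latter precise. Let $B$ be a finite bipartite graph with sides $L$ and $R$,
and let $(u,w)\in L\times R$ be a uniformly random edge. We call $B$ \emph{$\epsilon$-mixing} if
\[
  \bigl\lvert\Pr[u\in S,\ w\in T]-\Pr[u\in S]\cdot\Pr[w\in T]\bigr\rvert\leq\epsilon
  \qquad\text{and}\qquad
  \Pr\bigl[v\in\{u,w\}\bigr]\leq\epsilon
\]
for all $S\subseteq L$, all $T\subseteq R$, and all vertices $v$.

A \emph{tower} is a sequence $B_0,B_1,\dots$ of finite bipartite graphs where $B_0$ is a single edge
and, for $n\geq1$, the graph $B_n$ is given as the union of $c_n\geq2$ pairwise edge-disjoint copies of
$B_{n-1}$. Copies have to respect the sides. Unfolding this, $B_n$ is a union of edge-disjoint copies of
$B_j$ for each $j\leq n$. We call these copies the \emph{$j$-blocks} of $B_n$. The $0$-blocks are the
edges. Let $I_{j,n}$ be the bipartite graph that joins each $j$-block of $B_n$ to its vertices.

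\begin{lemma}
\label{lem:blocks}
There is a tower such that, for all $n\geq1$,
\begin{enumerate}[(a)]
\item $B_n$ is $\frac1n$-mixing, and
\item for all $j<n$, the graph $I_{j,n}$ has no cycle of length at most $2(j+4)$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:proof-blocks}. For $j=0$, condition~(b) says that $B_n$ has no
$4$-cycle.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Take the tower from Lemma~\ref{lem:blocks}. For $n\geq1$, the graph $G_n$ has three kinds of vertices.
The \emph{poles} are the vertices of $B_n$. The \emph{nodes of level $j$}, for $0\leq j\leq n$, are the
$j$-blocks of $B_n$. Each node of level $0$ is adjacent to its two ends. Each node of level $j<n$ is
adjacent to the $(j{+}1)$-block that contains it, so the nodes induce a tree.
Finally, we attach one new \emph{leaf} to each left pole and two new leaves to each right pole.

The leaves are exactly the vertices of degree $1$, and a node of level $j$ has distance $j+1$ from the set
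of poles. Thus, the left poles, the right poles, and the nodes of each fixed level are defined by
formulas that do not depend on $n$.
If $B_n$ has $e$ edges, then $G_n$ has at most $2e$ poles, $3e$ leaves, and $2e$ nodes.
So at least $1/7$ of its vertices are nodes of level $0$.

\begin{claim}
\label{claim:ltw}
The class $\setc{G_n}{n\geq1}$ has locally bounded tree-width.
\end{claim}
\begin{claimproof}
Fix $r\geq1$ and let $m\deff2r$. We may assume that $n>m$, as this omits only finitely many graphs.
We may also delete the leaves. Let $W$ be a ball of radius $r$ in $G_n$.
If $W$ contains no pole, then it induces a forest. Otherwise, all nodes in $W$ have level less than $m$.
Map each pole in $W$ to itself and each node in $W$ to the $m$-block that contains it.
This maps adjacent vertices to equal or adjacent vertices of $I_{m,n}$. So the image lies in a ball of
radius $r$ in $I_{m,n}$. By Lemma~\ref{lem:blocks}(b), this ball induces a tree.

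To a pole $v$ in this tree, assign the bag $\{v\}\cap W$. To an $m$-block $K$ in it, assign the bag of all
poles and nodes in $W$ that are contained in $K$. This is a tree decomposition of $G_n[W]$ whose bags
have size at most $\abs{V(G_m)}$.
\end{claimproof}

Let $G'_n$ be a disjoint union of copies of $G_n$, with enough copies for its maximum degree to be at most
$d(\abs{V(G'_n)})$. Everything shown so far also applies to these graphs.
Choose an $\FO$-convergent subsequence of $(G'_n)_n$, and assume for contradiction that it has a strong
modeling limit $\MM$ with measure $\mu$.

The formulas above define Borel sets $L$, $R$, and $X_0,X_1,\dots$ of left poles, right poles, and nodes
in $\MM$, and $\mu(X_0)\geq1/7$.
Every sentence that holds in all but finitely many $G'_n$ holds in $\MM$. This gives the following.
\begin{itemize}
\item Each $x\in X_0$ has exactly one neighbour $\lambda(x)\in L$ and exactly one neighbour
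$\rho(x)\in R$. The bipartite graph with edge set $E^*\deff\setc{(\lambda(x),\rho(x))}{x\in X_0}$ has no
$4$-cycle.
\item Each vertex of $X_j$ has exactly one neighbour in $X_{j+1}$, its \emph{parent}, and each vertex of
$X_{j+1}$ has exactly $c_{j+1}$ children.
\item For $z\in X_j$, let $K(z)$ be the finite set of its descendants in $X_0$. The pairs
$(\lambda(x),\rho(x))$ for $x\in K(z)$ are distinct, and they are the edges of a copy of $B_j$.
\end{itemize}
We call the sets $K(z)$ with $z\in X_j$ the $j$-blocks of $\MM$. The set $E^*$, the functions
$\lambda$ and $\rho$, and the parent functions are definable, hence Borel.

Let $\Prob$ be the restriction of $\mu$ to $X_0$, normalised to a probability measure.
Let $\Sigma_j$ be the $\sigma$-algebra of all Borel subsets of $X_0$ that are unions of $j$-blocks.
Then $\Sigma_0\supseteq\Sigma_1\supseteq\cdots$, and we let $\Sigma\deff\bigcap_j\Sigma_j$.

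\begin{claim}
\label{claim:uniform}
For every Borel set $A\subseteq X_0$, the function that maps $x$ to $\abs{A\cap K}/\abs{K}$, where $K$ is
the $j$-block of $x$, is a version of $\Prob[A\mid\Sigma_j]$.
\end{claim}
\begin{claimproof}
Consider a Borel set $A'\subseteq X_i$. For $t\in[c_{i+1}]$, let $Y_t$ be the Borel set of vertices in
$X_{i+1}$ with exactly $t$ children in $A'$, and let $A_t\subseteq A'$ be the set of these children.
Each vertex of $A_t$ has exactly one neighbour in $Y_t$, and each vertex of $Y_t$ has exactly $t$
neighbours in $A_t$. Since $\MM$ is strong, we get both inequalities in $\mu(A_t)=t\cdot\mu(Y_t)$.
Summing over $t$ shows that
\[
  \int_{X_i}F\,d\mu\ =\ \int_{X_{i+1}}\ \sum_{x\text{ child of }z}F(x)\ d\mu(z)
\]
holds for the indicator function $F$ of $A'$. Hence, it holds for all Borel functions $F\geq0$.
By induction, $\int_{X_0}F\,d\mu=\int_{X_j}\sum_{x\in K(z)}F(x)\,d\mu(z)$.

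The function in the claim is Borel and constant on $j$-blocks, so it is $\Sigma_j$-measurable.
On each $j$-block, it has the same sum as the indicator function of $A$. Therefore, the two functions
have the same integral over every set in $\Sigma_j$.
\end{claimproof}

Let $(\alpha_x)_{x\in X_0}$ and $(\beta_x)_{x\in X_0}$ be regular conditional distributions of $\lambda$
and of $\rho$ given $\Sigma$. They are $\Sigma$-measurable in $x$, and thus constant on every block.

\begin{claim}
\label{claim:product}
For almost all $x$, we have $(\alpha_x\times\beta_x)(E^*)=1$, and $\alpha_x$ and $\beta_x$ have no atoms.
\end{claim}
\begin{claimproof}
Let $S\subseteq L$ and $T\subseteq R$ be Borel. By Claim~\ref{claim:uniform} and
Lemma~\ref{lem:blocks}(a), almost surely,
\[
  \bigl\lvert\Prob[\lambda\in S,\ \rho\in T\mid\Sigma_j]
  -\Prob[\lambda\in S\mid\Sigma_j]\cdot\Prob[\rho\in T\mid\Sigma_j]\bigr\rvert\ \leq\ 1/j .
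\]
We let $j\to\infty$, apply the reverse martingale theorem, and integrate. This yields
\[
  \Prob[\lambda\in S,\ \rho\in T]\ =\ \int\alpha_x(S)\,\beta_x(T)\,d\Prob(x).
\]
A measure on $L\times R$ is determined by its values on rectangles. So $(\lambda,\rho)$ has distribution
$\int\alpha_x\times\beta_x\,d\Prob(x)$. Since $(\lambda,\rho)$ always lies in $E^*$, the first statement
follows.

For the second statement, fix $\delta>0$. Let $Z_x\deff\setc{v\in L}{\alpha_x(\{v\})\geq\delta}$, and
consider the Borel set $A\deff\setc{x}{\lambda(x)\in Z_x}$.
On a $j$-block $K$, the set $Z_x$ is constant and has at most $1/\delta$ elements.
As $B_j$ is $\frac1j$-mixing, $\abs{A\cap K}/\abs{K}\leq1/(\delta j)$.
By Claim~\ref{claim:uniform}, we have $\Prob[A]\leq1/(\delta j)$ for every $j\geq1$. Hence,
$0=\Prob[A]=\int\alpha_x(Z_x)\,d\Prob(x)$, and $Z_x$ is empty for almost all $x$.
Taking $\delta=1,\frac12,\frac13,\dots$ shows that almost no $\alpha_x$ has an atom.
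The argument for $\beta_x$ is symmetric.
\end{claimproof}

Fix an $x$ as in Claim~\ref{claim:product}. Draw $u,u'$ from $\alpha_x$ and $w,w'$ from $\beta_x$, all
independently. With probability $1$, we have $u\neq u'$ and $w\neq w'$, and all four pairs in
$\{u,u'\}\times\{w,w'\}$ belong to $E^*$. This is a $4$-cycle, which is a contradiction.
\end{proof}

We turn to Theorem~\ref{thm:positive}. For a family $\CF$ of functions from a set to itself, we write
$\cl(p)\deff\setc{f(p)}{f\in\CF}$, and $\cl(\bar p)\deff\bigcup_i\cl(p_i)$ for a tuple $\bar p$.
Our families contain the identity $\id$ and are closed under composition.
Thus, $p\in\cl(q)$ implies $\cl(p)\subseteq\cl(q)$.
The following lemma provides the limit. Its part~(\ref{it:atoms}) generalises the observation from
Example~\ref{ex:stars}, and part~(\ref{it:exchange}) allows us to exchange far elements.

\begin{lemma}
\label{lem:main}
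Let $(H_n)_n$ be an $\FO$-convergent sequence from a class of structurally bounded expansion.
There are a compact metrisable space $\Omega$ with a Borel probability measure $\mu$,
a graph $\MM$ on a clopen set $D\subseteq\Omega$ with $\mu(D)=1$, and a countable family $\CF$ of
continuous functions $\Omega\to\Omega$, containing $\id$ and closed under composition,
such that the following holds.
\begin{enumerate}[(1)]
\item\label{it:limit} $\MM$, with the measure $\mu$, is a modeling limit of $(H_n)_n$.
\item\label{it:preserve} For $f,g\in\CF$, let $D_{f,g}\deff\setc{p\in D}{f(p)\in D,\ g(f(p))=p}$.
Then $f$ restricts to a measure-preserving bijection from $D_{f,g}$ to $D_{g,f}$.
\item\label{it:top} For almost all $p\in D$, every $q\in D$ with $p\in\cl(q)$ satisfies $q\in\cl(p)$.
\item\label{it:atoms} Let $f\in\CF$. For $f_*\mu$-almost all $c$, we have $\mu^f_c(g^{-1}(z))=0$ for all
$g\in\CF$ and all $z\notin\cl(c)$.
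\item\label{it:exchange} Let $p,q\in D$ be adjacent with $p\notin\cl(q)$. Then there are $f\in\CF$, a clopen
set $P\ni p$, a finite set $\Phi\subseteq\CF$ with $\id\in\Phi$, and a finite set $Z\subseteq\Omega$ such that
\begin{itemize}
\item $f(p)\in\cl(q)$, and $g(p)\notin\cl(q)$ for all $g\in\Phi$, and
\item every $p'\in P\cap D$ with $f(p')=f(p)$ and $g(p')\notin Z$ for all $g\in\Phi$ is adjacent to $q$.
\end{itemize}
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:proof-main}. Here, we show that the limit it provides is strong.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\MM$ be given by Lemma~\ref{lem:main}. Let $A,B\subseteq D$ be Borel sets such that each vertex of $A$
has at least $a$ neighbours in $B$ and each vertex of $B$ has at most $b$ neighbours in $A$.
Call a pair $(p,q)$ \emph{balanced} if $p\in\cl(q)$ and $q\in\cl(p)$.

\begin{claim}
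\label{claim:balanced}
For almost all $p\in A$, the pair $(p,q)$ is balanced for every neighbour $q\in B$ of $p$.
\end{claim}
\begin{claimproof}
By part~(\ref{it:top}) of the lemma, it suffices to find a null set that contains every $p\in A$ with a
neighbour $q\in B$ such that $p\notin\cl(q)$.

For $f\in\CF$, fix a Borel set $N_f$ with $(f_*\mu)(N_f)=0$ such that, for all $c\notin N_f$, the measure
$\mu^f_c$ is concentrated on $f^{-1}(c)$ and satisfies part~(\ref{it:atoms}).
For a clopen set $P$ and a finite set $\Phi\subseteq\CF$, consider the Borel sets
\begin{align*}
  A_{f,P,\Phi}&\deff\setc{p\in A\cap P}{g(p)\notin\cl(f(p))\text{ for all }g\in\Phi},\\
  N_{f,P,\Phi}&\deff\setc{p\in A_{f,P,\Phi}}{f(p)\in N_f\ \text{ or }\ \mu^f_{f(p)}(A_{f,P,\Phi})=0}.
\end{align*}
Disintegrating along $f$ shows that $N_{f,P,\Phi}$ is null. A compact metrisable space has only
countably many clopen sets, so the union of all these sets is null as well.

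Now let $p\in A$ and $q\in B$ be adjacent with $p\notin\cl(q)$. Take $f,P,\Phi,Z$ from
part~(\ref{it:exchange}), and let $c\deff f(p)$. Since $\cl(c)\subseteq\cl(q)$, we have $p\in A_{f,P,\Phi}$.
Let $Z'$ consist of $Z$ and the at most $b$ neighbours of $q$ in $A$.
Every $p'\in A_{f,P,\Phi}$ with $f(p')=c$ satisfies $g(p')\in Z'$ for some $g\in\Phi$.
Indeed, if no $g(p')$ lies in $Z$, then $p'$ is a neighbour of $q$, and so $\id(p')\in Z'$.
Thus, $A_{f,P,\Phi}\cap f^{-1}(c)$ is covered by the finitely many sets $g^{-1}(z)$ with $g\in\Phi$ and
$z\in Z'\setminus\cl(c)$. It follows that $c\in N_f$ or $\mu^f_c(A_{f,P,\Phi})=0$.
In both cases, $p\in N_{f,P,\Phi}$.
\end{claimproof}

Let $\theta_1,\theta_2,\dots$ list the bijections from part~(\ref{it:preserve}). They are homeomorphisms
between compact sets, and the union of their graphs is the set of balanced pairs in $D\times D$.
Let $A_i$ be the Borel set of all $p\in A$ such that $\theta_i(p)$ is defined, is a neighbour of $p$ in $B$,
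and differs from all defined values $\theta_j(p)$ with $j<i$.
Each balanced pair of adjacent vertices in $A\times B$ has the form $(p,\theta_i(p))$ with $p\in A_i$ for
exactly one $i$. By Claim~\ref{claim:balanced}, almost every $p\in A$ lies in at least $a$ of the sets $A_i$.
Every $q\in B$ lies in at most $b$ of the sets $\theta_i(A_i)\subseteq B$. Hence,
\[
  a\cdot\mu(A)\ \leq\ \sum_i\mu(A_i)\ =\ \sum_i\mu\bigl(\theta_i(A_i)\bigr)\ \leq\ b\cdot\mu(B).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:blocks}}
\label{sec:proof-blocks}

Let $n\geq1$, and suppose that $B\deff B_{n-1}$ has been constructed. Let $v\deff\abs{V(B)}$,
$\delta\deff1/(6n)$, and $K\deff\delta^{-2}$. For a large integer $N$, take disjoint sets $L$ and $R$ of size
$N$, and let $M\deff KN$.
We choose random maps $h_1,\dots,h_M\colon V(B)\to L\cup R$. All values are independent, and they are
uniform in $L$ for left vertices and uniform in $R$ for right vertices.

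For $S\subseteq L$ and $T\subseteq R$, let $Y_i(S,T)$ be the fraction of edges of $B$ that $h_i$ maps into
$S\times T$. For $i\in[M]$, these variables are independent, lie in $[0,1]$, and have mean
$\abs{S}\abs{T}/N^2$. By Hoeffding's inequality,
\begin{equation}
\label{eq:hoeffding}
  \Bigl\lvert\frac1M\sum_{i\in[M]}Y_i(S,T)-\frac{\abs{S}\abs{T}}{N^2}\Bigr\rvert\ \leq\ \delta
\end{equation}
fails with probability at most $2e^{-2\delta^2M}=2e^{-2N}$. There are $4^N$ pairs $(S,T)$, and $4<e^2$.
So the probability that \eqref{eq:hoeffding} holds for all pairs tends to $1$ as $N\to\infty$.

An \emph{$\ell$-circuit}, for $\ell\geq1$, consists of distinct indices $i_1,\dots,i_\ell\in[M]$ and vertices
$b_t\neq b'_t$ of $B$ for $t\in[\ell]$ such that $h_{i_t}(b'_t)=h_{i_{t+1}}(b_{t+1})$ for all $t$, where $t+1$
is taken modulo $\ell$. These $\ell$ equations involve $2\ell$ distinct independent values. Thus, the expected
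number of $\ell$-circuits is at most $M^\ell v^{2\ell}N^{-\ell}=(Kv^2)^\ell$.
The number $C\deff\sum_{\ell=1}^{n+3}(Kv^2)^\ell$ does not depend on $N$. With probability at least $1/2$,
there are at most $2C$ circuits with $\ell\leq n+3$.

For large $N$, we can therefore fix maps that have this property and satisfy \eqref{eq:hoeffding} for all
$S$ and $T$. We delete one index from each circuit with $\ell\leq n+3$, and we let $B_n$ be the union of the
images $h_i(B)$ for the remaining indices $i$. At least two indices remain if $N$ is large.
As no $1$-circuit is left, the remaining maps are injective. As no $2$-circuit is left, any two images share at
most one vertex. So they are edge-disjoint copies of $B$.

For~(a), note that the deletion changes the average in \eqref{eq:hoeffding} by at most $2C/M$, which is at most
$\delta$ for large $N$. Hence, for a random edge $(u,w)$ of $B_n$, the probability $\Pr[u\in S,\ w\in T]$ is within
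$2\delta$ of $\abs{S}\abs{T}/N^2$. Applying this to $(S,R)$ and $(L,T)$ shows that
$\Pr[u\in S]\cdot\Pr[w\in T]$ is within $4\delta$ of the same number. So the two differ by at most $6\delta=1/n$.
Likewise, a fixed vertex is an end of the random edge with probability at most $1/N+2\delta$,
which is at most $1/n$ for large $N$.

For~(b), a cycle of length $2\ell$ in $I_{n-1,n}$ gives an $\ell$-circuit. This settles the case $j=n-1$.
Let $j<n-1$, and consider a cycle of length $2\ell\leq2(j+4)$ in $I_{j,n}$.
If all its blocks lie in the same $(n{-}1)$-block, then it is a cycle in a copy of $I_{j,n-1}$, contrary to the
induction hypothesis. Otherwise, replace each block by the $(n{-}1)$-block containing it, and contract every maximal
run of equal blocks to a single one. The result is a closed walk of length at most $2\ell$ in $I_{n-1,n}$.
Consecutive blocks on it are distinct, and so are the vertices of $B_n$ that it visits.
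Hence, it never backtracks, and it contains a cycle. This contradicts the case $j=n-1$ and
finishes the proof of Lemma~\ref{lem:blocks}.\qed

\section{Proof of Lemma~\ref{lem:main}}
\label{sec:proof-main}

Let $H_n$ be obtained via $D$ and $\eta$ from a coloured graph $G_n$, where the graphs $G_n$ come from a class of
bounded expansion. Let $V_n\deff V(G_n)$ and $D_n\deff V(H_n)$.

We first expand the graphs $G_n$. By a \emph{predicate}, we mean a sequence of sets $P_n\subseteq V_n$, and by a
\emph{function}, a sequence of maps $f_n\colon V_n\to V_n$. Operations on them are performed for each $n$ separately.
We omit the index $n$, and the conditions in the next lemma are meant to hold for all $n$.

\begin{lemma}
\label{lem:expansion}
There are countable families $\CP$ of predicates and $\CF$ of functions such that the following holds for all
$f,g\in\CF$, $P\in\CP$, and $m\geq1$. All partitions mentioned are partitions of $V$ into members of $\CP$.
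\begin{enumerate}[\upshape(E1)]
\item $\CF$ contains $\id$, a constant function, and $f\circ g$. The family $\CP$ is closed under Boolean
operations and contains the colours, $f^{-1}(P)$, and $\setc{x}{f(x)=g(x)}$.
\item There are $e_1,\dots,e_d\in\CF$ such that distinct $x,y$ are adjacent in $G$ if and only if $e_i(x)=y$ or
$e_i(y)=x$ for some $i$.
\item There is a finite set $F\subseteq\CF$ such that, for every $x$, some $h\in F$ satisfies $h(f(x))=g(x)$ or
$h(g(x))=f(x)$.
\item There is a $w\in\CF$, called a \emph{witness function} for $(f,P)$, such that $w(y)\in P$ and $f(w(y))=y$ for
all $y\in f(P)$.
\item There is a partition into three parts that separates $x$ from $f(x)$ whenever $x\neq f(x)$.
\item There is a partition into $m$ parts such that, for at most $\abs{D}^2/m$ pairs $(x,y)\in D^2$, the elements
$f(x)$ and $g(y)$ are distinct and lie in the same part.
\item There is a partition $Q_0,\dots,Q_m$ such that the part of $x$ only depends on $(f(x),g(x))$ and, for all
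$c\in V$ and $i\in[m]$,
\[
  \bigl\lvert g\bigl(Q_0\cap f^{-1}(c)\bigr)\bigr\rvert\leq m
  \qquad\text{and}\qquad
  \abs{Q_i\cap D\cap f^{-1}(c)}\leq\tfrac2m\,\abs{D\cap f^{-1}(c)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite family of functions \emph{sparse} if the graphs on $V_n$ that join each $x$ to its images different
from $x$ form a class of bounded expansion.
Orient the graphs $G_n$ with out-degree at most some constant $d$. Let $e_i(x)$ be the $i$th out-neighbour of $x$,
or $x$ if there is none. We start with the colours and with the sparse family consisting of
$e_1,\dots,e_d$, the identity, and a constant function.
We show that each single instance of a requirement can be met by adding finitely many predicates and functions
while keeping the family sparse.

Adding $f\circ g$ keeps it sparse by Theorem~\ref{thm:augmentation}.
By the same theorem, we can add all edges $\{f(x),g(x)\}$ without losing bounded expansion.
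For (E3), we orient these edges with bounded out-degree, and we let $F$ consist of $\id$ and the functions that list
the out-neighbours. For (E4), choose $w(y)\in P\cap f^{-1}(y)$ if possible, and let $w(y)\deff y$ otherwise.
This creates no new edge.

The other requirements only add predicates. For (E5), each component of the graph with edges $\{x,f(x)\}$ has at most
one cycle and is therefore $3$-colourable. For (E6), the bound holds in expectation for a uniformly random partition.
For (E7), fix $c$, let $s\deff\abs{D\cap f^{-1}(c)}$, and split $f^{-1}(c)$ into cells according to the value of $g$.
At most $m$ cells contain more than $s/m$ elements of $D$, and we put these into $Q_0$.
We add the other cells one at a time, each to a part $Q_i$ with $i\in[m]$ that currently has the fewest elements of
$D\cap f^{-1}(c)$. Such a part has at most $s/m$ of them before the step, and so at most $2s/m$ after it.

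Every finite stage gives rise to countably many instances. We process them in an order in which each instance is
eventually treated, and we take the union of all stages.
\end{proof}

We regard $\tau\deff\CP\cup\CF$ as a countable signature, with $\tau$-structures $\SA_n$ on $V_n$.
By (E2), we may regard $\eta$ as a $\tau$-formula.
Let $U$ be the ultraproduct of the $\SA_n$ with respect to a non-principal ultrafilter $\omega$.
A $\tau$-structure is \emph{admissible} if it satisfies all universal sentences that hold in $U$.

The identities behind (E1) and the conditions (E3)--(E5) are universal sentences, so they hold in every admissible
structure. There, $\cl(\bar a)$ is the substructure generated by $\bar a$.
By (E3), the relation ``$y\in\cl(z)$'' is a total preorder on each set $\cl(u)$. Taking a largest element gives the
following.
\begin{equation}
\label{eq:chain}
\begin{gathered}
\text{For every element $u$ and every finite non-empty $\Psi\subseteq\CF$,}\\
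\text{there is an $f\in\Psi$ such that $g(u)\in\cl(f(u))$ for all $g\in\Psi$.}
\end{gathered}
\end{equation}

The next lemma is our version of exchanging far parameters. It says that a formula sees an element $b$ only through one
predicate and one element of $\cl(\bar a)$, as long as no new coincidences are created.

\begin{lemma}
\label{lem:exchange}
Let $\psi(\bar x,y)$ be quantifier-free. Let $\bar a$ be a non-empty tuple and $b$ an element of an admissible structure
in which $\psi(\bar a,b)$ holds. There are $f\in\CF$, $P\in\CP$, and finite sets $\Phi\subseteq\CF$ and
$Z\subseteq\cl(\bar a)$ such that
\begin{enumerate}[(a)]
\item $b\in P$, $f(b)\in\cl(\bar a)$, and $g(b)\notin\cl(\bar a)$ for all $g\in\Phi$,
\item $\id\in\Phi$ if $b\notin\cl(\bar a)$, and
\item $\psi(\bar a,b')$ holds for every $b'\in P$ with $f(b')=f(b)$ and $g(b')\notin Z$ for all $g\in\Phi$.
\end{enumerate}
\end{lemma}

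\begin{proof}
By (E1), we may assume that every atom of $\psi$ that contains $y$ has the form $Q(y)$ or $g(y)=h(x_i)$.
Let $Z$ be the set of the values $h(a_i)$ for these atoms. Let $\Psi$ consist of the functions $g$ in these atoms,
the identity, and a constant function. Put $\Phi\deff\setc{g\in\Psi}{g(b)\notin\cl(\bar a)}$.

The set $\Psi\setminus\Phi$ contains the constant function. By \eqref{eq:chain}, there are $f\in\Psi\setminus\Phi$ and
$h_g\in\CF$ such that $g(b)=h_g(f(b))$ for all $g\in\Psi\setminus\Phi$.
Let $P\in\CP$ state that an element satisfies these equations and agrees with $b$ on all atoms $Q(y)$ of $\psi$.
Then (a) and (b) hold. Let $b'$ be as in~(c). For $g\in\Psi\setminus\Phi$, we have $g(b')=g(b)$.
For $g\in\Phi$, the atoms $g(y)=h(x_i)$ are false for both $b$ and $b'$. So $b$ and $b'$ agree on all atoms.
\end{proof}

\begin{lemma}
\label{lem:qe}
For every formula $\phi(\bar x)$ with a non-empty tuple $\bar x$, there is a quantifier-free formula that is equivalent to
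$\phi$ in all admissible structures. Every admissible structure satisfies the same sentences as $U$.
In such a structure, every finite set that is definable with a parameter $c$ is contained in $\cl(c)$.
\end{lemma}

\begin{proof}
Let $\psi(\bar x,y)$ be quantifier-free, and suppose that $\psi(\bar a,b)$ holds in $U$.
We show that $b$ can be exchanged for an element of $\cl(\bar a)$.
Take $f,P,\Phi,Z$ from Lemma~\ref{lem:exchange}, and let $c\deff f(b)$.
Starting with $P^1\deff P$, let $w_j$ be a witness function for $(f,P^j)$, and let
\[
  P^{j+1}\ \deff\ \setc{y\in P^j}{g(y)\neq g'(w_j(f(y)))\text{ for all }g,g'\in\Phi}\ \in\ \CP .
\]
We have $g'(w_j(c))\in\cl(\bar a)$, whereas $g(b)\notin\cl(\bar a)$ for $g\in\Phi$. So $b\in P^j$ for all $j$.
Therefore, $b_j\deff w_j(c)$ lies in $P^j\cap\cl(\bar a)$ and satisfies $f(b_j)=c$.
For $i<j$, we have $b_j\in P^{i+1}$. Thus, the sets $\setc{g(b_j)}{g\in\Phi}$ for $j\geq1$ are pairwise disjoint, and
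one of them avoids $Z$. For this $j$, the formula $\psi(\bar a,b_j)$ holds.

By saturation, there is a finite set $W\subseteq\CF$ such that $U$ satisfies the universal sentence
\[
  \forall\bar x\,\forall y\ \Bigl(\psi(\bar x,y)\ \rightarrow\ \bigvee_{w\in W}\ \bigvee_i\ \psi\bigl(\bar x,w(x_i)\bigr)\Bigr).
\]
Hence, $\exists y\,\psi$ is equivalent to this disjunction in all admissible structures. The first statement follows by
induction on $\phi$.

For the second statement, view a sentence that holds in $U$ as a formula with a dummy variable $x$, and let $\theta(x)$ be a
quantifier-free equivalent. Then $\forall x\,\theta(x)$ holds in $U$, and thus in all admissible structures.
Finally, a substructure of an admissible structure is admissible, and so it is an elementary substructure by the first
statement. In particular, a formula with parameter $c$ that has exactly $t$ solutions has $t$ solutions in $\cl(c)$.
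\end{proof}

We can now define the limit. The \emph{type} of $u\in U$ is $\tp(u)\deff\setc{P\in\CP}{u\in P}$. Let
\[
  \Omega\ \deff\ \setc{\tp(u)}{u\in U}\ \subseteq\ \{0,1\}^{\CP}.
\]
By saturation, $\Omega$ is closed in the product topology. So it is compact and metrisable.
We make $\Omega$ a $\tau$-structure. A predicate $P\in\CP$ is interpreted as $\setc{p}{P\in p}$; by compactness, these are
exactly the clopen sets. A function $f\in\CF$ is interpreted by $f(\tp(u))\deff\tp(f(u))$. This is well defined and
continuous because $\CP$ is closed under preimages. Let
\[
  \mu(P)\ \deff\ \lim_{n\to\omega}\ \abs{P_n\cap D_n}\,/\,\abs{D_n}.
\]
Two predicates that agree in $\Omega$ agree in $U$, and hence for $\omega$-almost all $n$.
So $\mu$ is a finitely additive probability measure on the clopen sets. By compactness, it extends uniquely to a Borel
probability measure, and $\mu(D)=1$.

Passing from $U$ to $\Omega$ identifies many elements. The next lemma shows that this does not change the theory.

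\begin{lemma}
\label{lem:admissible}
The structure $\Omega$ is admissible.
\end{lemma}

\begin{proof}
First, $\tp$ is injective on $\cl(u)$ for every $u\in U$. Indeed, by (E3), one of any two distinct elements of $\cl(u)$ is the
image of the other under some $h\in\CF$, and then (E5) separates them.

A \emph{section} of a set $N\subseteq\Omega$ that is closed under $\CF$ is a map $s\colon N\to U$ that commutes with all
functions and satisfies $\tp(s(p))=p$ for all $p\in N$. A section is injective and preserves all predicates and their
complements, so it is an embedding. A universal sentence that fails in $\Omega$ fails in a finitely generated substructure.
It therefore suffices to show that each finitely generated substructure has a section.
We add one generator at a time, starting with the empty set.

Let $s$ be a section of $N$, and let $p=\tp(v)$ be a further generator. We look for a $u\in U$ with
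\begin{equation}
\label{eq:section}
  u\in P\ \text{ for all }P\in p,\qquad\quad g(u)=s(g(p))\ \text{ for all $g\in\CF$ with }g(p)\in N .
\end{equation}
By saturation, it is enough to satisfy these conditions for a single $P\in p$ and a finite set $\Psi$ of such functions $g$.
If $\Psi$ is empty, take $v$. Otherwise, \eqref{eq:chain} gives $f\in\Psi$ and $h_g\in\CF$ with $g(v)=h_g(f(v))$ for all
$g\in\Psi$. Then also $g(p)=h_g(f(p))$. By shrinking $P$ within $p$, we may assume that all elements of $P$ satisfy these
equations. Let $w$ be a witness function for $(f,P)$. The predicate $\setc{y}{w(y)\in P,\ f(w(y))=y}$ contains $f(v)$.
So it also contains $c\deff s(f(p))$, which has the same type. Thus, $u\deff w(c)$ lies in $P$, and for $g\in\Psi$,
\[
  g(u)\ =\ h_g(f(u))\ =\ h_g(c)\ =\ s\bigl(h_g(f(p))\bigr)\ =\ s(g(p)).
\]

Now take a solution $u$ of \eqref{eq:section}. It has type $p$, since $\CP$ is closed under complements.
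Extend $s$ by $s(g(p))\deff g(u)$ for all $g\in\CF$. This is well defined because $\tp$ is injective on $\cl(u)$,
and it agrees with $s$ on $N$ by \eqref{eq:section}. The result is a section of $N\cup\cl(p)$.
\end{proof}

By Lemmas~\ref{lem:qe} and~\ref{lem:admissible}, every definable subset of $\Omega^k$ is a Boolean combination of closed sets,
and hence Borel. To compute its measure, we approximate the corresponding counting term by a polynomial in one-variable
counting terms.

\begin{lemma}
\label{lem:counting}
For every $\tau$-formula $\phi(x_1,\dots,x_k)$ with $k\geq1$, we have
\[
  \mu^k\bigl(\phi(\Omega)\bigr)\ =\ \lim_{n\to\omega}\ \abs{\phi(\SA_n)\cap D_n^k}\,/\,\abs{D_n}^k .
\]
\end{lemma}

\begin{proof}
Call a formula \emph{separated} if it is a Boolean combination of atoms with one variable each.
By (E1), such a formula is a disjunction of mutually exclusive conjunctions $P^1(x_1)\wedge\dots\wedge P^k(x_k)$.
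Its number of solutions in $D_n^k$ is the sum of the corresponding products $\prod_i\abs{P^i_n\cap D_n}$.
So the lemma holds for separated formulas by the definition of $\mu$.

For the general case, we may assume that $\phi$ is quantifier-free, because the equivalence from Lemma~\ref{lem:qe} holds in
$\Omega$ and in $\omega$-almost all $\SA_n$. Let $t$ be the number of its atoms $f(x_i)=g(x_j)$ with $i\neq j$, and fix $m\geq1$.
Replace each such atom by the separated formula saying that $f(x_i)$ and $g(x_j)$ lie in the same part of the partition that
(E6) provides for $f,g,m$. Call the resulting separated formula $\phi_m$.
In $\SA_n$, the formulas $\phi$ and $\phi_m$ differ on at most a $t/m$ fraction of $D_n^k$.

We claim that, in $\Omega$, they differ on a set of measure at most $t/m$. For one atom, let $O$ be the set of all $(p,q)$ such that
$f(p)$ and $g(q)$ are distinct and lie in the same part. Enumerate $\CP$, and let $O_\ell$ consist of those pairs in $O$ for which
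one of the first $\ell$ predicates separates $f(p)$ from $g(q)$. Distinct types are separated by some predicate, so $O$ is the
increasing union of the sets $O_\ell$. Each $O_\ell$ is defined by a separated formula, and the solutions of this formula in $D_n^2$
are among the pairs counted in (E6). Thus, $\mu^2(O_\ell)\leq1/m$ for all $\ell$, and $\mu^2(O)\leq1/m$. This proves the claim.

Consequently, the two sides in the lemma differ by at most $2t/m$, for every $m$.
\end{proof}

Let $\MM$ be the graph that $\eta$ defines on the clopen set $D\subseteq\Omega$. It is a graph because $\Omega$ and $U$ satisfy the
same sentences. We check the five statements of Lemma~\ref{lem:main}.

\begin{description}
\item[Statement (\ref{it:limit}).]
Translate a formula about graphs into a $\tau$-formula by restricting all variables to $D$ and replacing the edge relation by $\eta$.
This shows that the definable sets of $\MM$ are Borel. Lemma~\ref{lem:counting}, or Lemma~\ref{lem:qe} in the case of a sentence,
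gives $\langle\phi,\MM\rangle=\lim_{n\to\omega}\langle\phi,H_n\rangle$. As $(H_n)_n$ is $\FO$-convergent, this is the ordinary limit.

\item[Statement (\ref{it:preserve}).]
By the definition of these sets, $f$ maps $D_{f,g}$ bijectively to $D_{g,f}$, with inverse $g$. This is true in $\Omega$ and in
every $\SA_n$. Counting in $\SA_n$ gives $\mu(D_{f,g}\cap f^{-1}(Y))=\mu(D_{g,f}\cap Y)$ for all clopen sets $Y$.
Both sides are measures in $Y$, so they agree on all Borel sets.

\item[Statement (\ref{it:top}).]
Suppose that $p=f(q)$ with $q\in D\setminus\cl(p)$. By Lemma~\ref{lem:qe}, the set $D\cap f^{-1}(p)$ is infinite.
In $\SA_n$, at most $\abs{D_n}/m$ elements have $m$ or more preimages under $f$ in $D_n$.
By Lemma~\ref{lem:counting}, the points with infinitely many preimages in $D$ form a null set.
We take the union of these null sets over all $f\in\CF$.

\item[Statement (\ref{it:atoms}).]
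Fix $g\in\CF$ and $m\geq1$, and take $Q_0,\dots,Q_m$ from (E7). For $i\in[m]$ and every clopen set $Y$, counting in $\SA_n$ gives
\[
  \mu\bigl(Q_i\cap f^{-1}(Y)\bigr)\ \leq\ \tfrac2m\,\mu\bigl(f^{-1}(Y)\bigr).
\]
By the monotone class theorem, this holds for all Borel sets $Y$. Hence, for almost all $c$, the measure $\mu^f_c$ is concentrated on
$f^{-1}(c)$ and satisfies $\mu^f_c(Q_i)\leq2/m$ for all $i\in[m]$.
The other two conditions in (E7) are first-order, so they hold in $\Omega$. In particular, $g(Q_0\cap f^{-1}(c))$ is finite, and it is
contained in $\cl(c)$ by Lemma~\ref{lem:qe}. For $z\notin\cl(c)$, the set $f^{-1}(c)\cap g^{-1}(z)$ therefore lies inside a single part
$Q_i$ with $i\in[m]$. So $\mu^f_c(g^{-1}(z))\leq2/m$. The exceptional set of values $c$ does not depend on $z$, and there are only
countably many pairs $(g,m)$. The statement follows.

\item[Statement (\ref{it:exchange}).]
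Apply Lemma~\ref{lem:exchange} in $\Omega$ to a quantifier-free equivalent of $\eta$, with $\bar a=(q)$ and $b=p$.
\end{description}
This finishes the proof of Lemma~\ref{lem:main}.\qed

\section{Conclusion}
\label{sec:conclusion}

We have shown that the conjecture of \NOM\ on strong modeling limits fails, already for locally bounded tree-width.
Its conclusion holds for all classes of structurally bounded expansion, where a limit is given by the space of types of a suitable
expansion by unary predicates and functions. Bounded expansion enters this construction only through Lemma~\ref{lem:expansion}.
There, it lets us encode the edges by functions and ensure that, of any two elements in the closure of a point, one is a function
of the other.

Our results do not characterise the subgraph-closed classes that have strong modeling limits. It would be interesting to know whether
nested quasi-random blocks, as in Lemma~\ref{lem:blocks}, are the only obstacle within nowhere dense classes.
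One may also ask for a more general kind of limit object that satisfies mass transport and exists for all nowhere dense classes.
By Theorem~\ref{thm:negative}, it would have to give up part of the definition of a modeling.

\end{document}
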